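# Time-Optimal Gates of Detuned Cat Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cat qubits are better protected from bit flips as their photon number $N$ grows, but rotations that superpose their two coherent states remain slow. Tunnelling at weak detuning takes a time exponential in $N$, and free Kerr evolution takes $\pi/2K$ for every $N$, where $K$ is the Kerr coefficient. We prove that modulating the detuning and the one- and two-photon drives implements any single-qubit gate in time $O(\ln N/KN)$, with an error that vanishes as a power of $N$. The pulses are explicit, use no ancilla, and keep the drives and photon number of the same order as in the idling qubit. We also prove a matching lower bound, so this scaling of the gate time is optimal.

## I. Introduction

A quantum processor must complete its gates before noise destroys the information it holds. Error correction relaxes this requirement at the price of many physical qubits. Cat qubits lower that price by encoding a qubit in two coherent states $|\pm\alpha\rangle$ of one oscillator, where bit flips are strongly suppressed [1].

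A Kerr-cat qubit stabilizes these states in a driven nonlinear cavity [2–4]. In the frame rotating at half the pump frequency,

$$
H=\delta\,\hat n-K\hat a^{\dagger2}\hat a^2+\big(\epsilon_2\hat a^{\dagger2}+\epsilon_1\hat a^\dagger+\text{h.c.}\big),\qquad \hat n=\hat a^\dagger\hat a . \tag{1}
$$

For $\delta=\epsilon_1=0$ and $\epsilon_2=K\alpha^2$, the states $|\pm\alpha\rangle$ are degenerate eigenstates with $N=\alpha^2$ photons. They are separated from the other levels by a gap of about $4KN$.

Rotations about $Z$ need only a single-photon drive and become faster as $N$ grows [2,3]. Rotations about $X$ are the bottleneck. Switching off the pump gives $R_X(\pi/2)$ in time $\pi/2K$ [4,5]. Arbitrary angles can be reached by adiabatic detuning pulses [2] or through excited states [6], and numerically optimized pulses perform $R_X(\pi/2)$ in $0.3/K$ to $0.5/K$ at $N=4$ [7]. Schlabes, Bhowmick and Ansari [8] proposed the detuned cat (dCat) qubit, in which a constant detuning generates the rotation. They found numerically, at $N=1$, detunings at which the leaked population returns just as the gate ends. Their small-detuning estimate of the gate time, $\pi e^{2N}/2\delta N$, grows exponentially. To our knowledge, $\pi/2K$ is the shortest time proved so far for a superposing gate at large $N$.

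Faster operations are known in related settings. Squeezing amplifies a Kerr nonlinearity [9,10]. Displacing a Kerr cavity gives universal control of a fixed set of low Fock states, arbitrarily fast if the drives are unbounded [11,12]. The closest results concern spins. Yin gave numerical evidence that a data qubit can be encoded in an $N$-spin GHZ code in time $O(\ln^2N/N)$ [13], and Shou et al. proved that $O(\ln N/N)$ is attainable with fidelity $1-o(1)$ [14]. There the information starts in a physical two-level system, which can be rotated directly. A Kerr-cat qubit contains no such system, so its two branches must be made to interfere inside the oscillator.

Here we show that a time-dependent detuning and drives achieve this in time $\Theta(\ln N/KN)$, and that no pulse with comparable resources does better. This shortens the Kerr gate by a factor of order $N/\ln N$ and applies to every rotation angle. The result is asymptotic. Our constants are far from optimized, and we claim no advantage over optimized pulses at the few-photon sizes of present devices.

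## II. Model

We keep $K$ fixed and let $\delta,\epsilon_1,\epsilon_2$ be piecewise continuous functions of time. The computational states are $|\pm\alpha\rangle$. The shifted states $|\pm\beta\rangle$ of Ref. [8] are covered by setting $N=\beta^2$.

A speed limit requires a bound on resources. We say that a pulse has *budget* $B\ge1$ if at all times, for both inputs $|\pm\alpha\rangle$,

$$
|\delta|,|\epsilon_2|\le BKN,\qquad |\epsilon_1|\le BKN^{3/2},\qquad \Pr(\hat n\le BN)\ge\tfrac12 . \tag{2}
$$

With these bounds, every term of Eq. (1) is at most of the order of the Kerr energy $KN^2$ of the idling cat. If the pulse has propagator $\mathcal U$ and the target gate is $U$, its error is

$$
\mathcal E=\min_\chi\max_{\sigma=\pm}\Big\|\mathcal U|\sigma\alpha\rangle-e^{i\chi}\sum_{\tau=\pm}U_{\tau\sigma}|\tau\alpha\rangle\Big\| . \tag{3}
$$

This includes leakage, and the infidelity for any logical input is $O(\mathcal E^2)$.

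**Result 1.** There are absolute constants $B,C,\eta>0$ such that, for every $N\ge2$ and every $U\in SU(2)$, a pulse of budget $B$ achieves

$$
T\le C\,\frac{\ln N}{KN},\qquad \mathcal E\le CN^{-\eta}. \tag{4}
$$

**Result 2.** Let $N\ge1$. If a pulse of any budget $B$ has $q=\min(|U_{++}|,|U_{-+}|)-\mathcal E-e^{-2N}>0$, then

$$
T\ge\frac{\ln(q^2N/100)}{72\,BKN}. \tag{5}
$$

For $R_X(\theta)=e^{-i\theta X/2}$ with fixed $\theta\notin\pi\mathbb Z$, the two bounds agree up to a constant factor. Sections III and IV prove Result 1, with error estimates in Appendices A and B. Appendix C proves Result 2.

In the derivations we set $K=1$ and drop global phases. The letter $C$ denotes absolute constants that may change from line to line. Result 1 is trivial for bounded $N$, so in proving it we take $N$ large. We write $\hat a=(x+ip)/\sqrt2$ and

$$
g_d(x)=\pi^{-1/4}e^{-(x-d)^2/2},\qquad |\pm\alpha\rangle=g_{\pm\sqrt{2N}} .
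$$

The norm $\|f\|_m=\|(\hat n+1)^{m/2}f\|$ is equivalent to $\sum_{i+j\le m}\|x^ip^jf\|$. All states below are Schwartz functions, a class preserved by Eq. (1).

Errors are estimated by comparing the true state $\psi$ with an explicit reference state:

$$
\|\psi(T)-\psi_{\rm ref}(T)\|\le\|\psi(0)-\psi_{\rm ref}(0)\|+\int_0^T\|(H-i\partial_t)\psi_{\rm ref}\|\,dt . \tag{6}
$$

We call the integrand the *residual*.

## III. X gate for dCats

The gate first compresses the cat with detuning pulses. A phase gate then places the two branches next to each other, and five more phase gates make them interfere. Finally the first two steps are undone. It suffices to treat $|\theta|\le\pi/2$, since larger angles take two such gates.

### Compressing the cat

For real functions $w(t)>0$ and $\nu(t)$, choose

$$
\delta=w^2-2+\frac\nu2,\qquad \epsilon_2=\frac{i\dot w}{2w}-\frac\nu4,\qquad\epsilon_1=0 . \tag{7}
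$$

The detuning cancels the Kerr frequency shift at $x=\pm w$. Up to a constant,

$$
H=-\tfrac14(x^2+p^2-w^2)^2+\frac{\dot w}{2w}(xp+px)+\frac\nu2p^2 . \tag{8}
$$

Since $H$ conserves parity, it is enough to follow the branch

$$
\psi_{\rm ref}\propto w^{-1/2}\exp\!\big[-\tfrac A2(x/w-1)^2\big]. \tag{9}
$$

The state $g_d$ has $(w,A)=(d,d^2)$. The middle term of Eq. (8) generates exactly the dependence on $w$. The first term, approximated by $-w^2(x-w)^2$, acts as a lens. The last term, at fixed $w$, acts as free propagation. Taken separately, they give

$$
\dot A=-2iw^4\quad\text{and}\quad\frac{d}{dt}\frac1A=\frac{i\nu}{w^2}. \tag{10}
$$

For $1\le d\le\sqrt{2N}$, define

$$
r=d^{2/3},\quad\Gamma_1=\frac{d^4-r^4}{2N},\quad D^2=d^2+\frac{\Gamma_1^2}{d^2},\quad\Gamma_2=r\sqrt{D^2-r^2}. \tag{11}
$$

The compression pulse has three stages.

1. With $\nu=0$, lower $w$ from $d$ to $r$ at the rate $\dot w/w=-N$. The lens takes $A$ from $d^2$ to $d^2-i\Gamma_1$.
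2. Hold $w=r$ for a time $1/N$ with $\nu=-N(r^2\Gamma_1/d^2+\Gamma_2)/D^2$. Free propagation takes $1/A$ from $(1+i\Gamma_1/d^2)/D^2$ to $(1-i\Gamma_2/r^2)/D^2$. Thus $A=r^2+i\Gamma_2$.
3. With $\nu=0$ and $\dot w/w=\pm N$, raise $w$ to $(r^4+N\Gamma_2)^{1/4}$ and lower it back to $r$. Here $2\int w^4dt=\Gamma_2$, so the pulse ends with $A=r^2$.

Appendix A shows that this pulse maps $g_{\pm d}$ to $g_{\pm r}$ in time $O(\ln N/N)$, with error at most $Cd^{-1/3}$. Complex conjugation combined with time reversal gives the opposite map with the same residual.

We apply the pulse 17 times, starting from $d=\sqrt{2N}$. This produces $g_{\pm c}$ with

$$
c=(2N)^{(2/3)^{17}/2}, \tag{12}
$$

and with total error at most $Cc^{-1/2}$. The number of repetitions is chosen so that $c^{91}\le CN^{1/20}$.

### Phase gates

The compressed cat is small enough for the following operation, derived in Appendix B.

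Let $\ln N\le\Lambda\le N^{1/10}$. Take a rectangle $x_1\le\operatorname{Re}z\le x_2$, $|\operatorname{Im}z|\le h_1$, with

$$
|x_1|,|x_2|\le\Lambda,\qquad \Lambda^{-1}\le h_1\le\Lambda,\qquad (x_2-x_1)/h_1\le C\ln N .
$$

Let $\Psi$ be analytic on the rectangle, real on the real axis and bounded by $\Lambda$. Let $\mathcal C$ be the part of the counterclockwise boundary with $\operatorname{Im}z\ge\Lambda^{-1}$, and set

$$
\Phi(x)=\frac1\pi\operatorname{Im}\int_{\mathcal C}\frac{\Psi(z)\,dz}{z-x}. \tag{13}
$$

Then a pulse of duration $O(\ln N/N)$, obeying the drive bounds in Eq. (2), satisfies

$$
\|\mathcal Uf-e^{-i\Phi(x)}f\|\le C\Lambda^{27}N^{-1/20}\|f\|_9 . \tag{14}
$$

The same holds for a sum over two rectangles.

Physically, the state is placed on a ring of about $N$ photons in phase space. There the Kerr term transports it around the ring at a rate of order $KN$. A weak single-photon drive adds a phase with a simple pole at a point $z(t)$, and the transport moves this pole along $\mathcal C$.

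By Cauchy's formula and reflection symmetry, Eq. (13) would reproduce $\Psi$ on $(x_1,x_2)$, and zero outside, if $\mathcal C$ reached the real axis. The two omitted segments have length $\Lambda^{-1}$, so

$$
\big|\Phi(x)-\Psi(x)\mathbf 1_{(x_1,x_2)}(x)\big|\le\frac{\sup|\Psi|}{\Lambda\min_i|x-x_i|}. \tag{15}
$$

A detuning $\delta=\pm N$ rotates phase space through any angle in time $O(1/N)$, with error $C\|f\|_4/N$. Quarter turns therefore convert these gates into phase gates in $p$.

### Interference of the two branches

Set $\ell=\sqrt{\ln c}$ and $P=\sqrt{c^2-\ell^2}$. A rotation takes $g_{\pm c}$ to $e^{\pm iPx}g_{\pm\ell}$, up to a phase common to both signs. The gate $e^{-iP|x|}$ removes the opposite momenta and leaves $g_{\pm\ell}$.

We regard these two wave packets as neighbouring sites of a lattice, as in modular-variable encodings [15]. With $\vartheta=2\ell p$, a periodic function $F(\vartheta)=\sum_jF_je^{-ij\vartheta}$ describes the state

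$$
F(\vartheta)\,g_\ell=\sum_jF_j\,g_{(2j+1)\ell}. \tag{16}
$$

The inputs $g_\ell$ and $g_{-\ell}$ correspond to $F=1$ and $F=e^{i\vartheta}$. Let $Z$ be the operation $F_j\mapsto(-1)^jF_j$, that is, $F(\vartheta)\mapsto F(\vartheta+\pi)$. Define

$$
\mu_1(\vartheta)=\arctan\!\big(\tan\tfrac\theta2\cos\vartheta\big),\qquad\mu_2(\vartheta)=2\arcsin\!\big(\sin\tfrac\theta2\sin\vartheta\big). \tag{17}
$$

Both functions change sign under $\vartheta\to\vartheta+\pi$, so they anticommute with $Z$. Hence $e^{-i\pi Z/4}e^{-i\mu_2/2}e^{i\pi Z/4}=\cos\frac{\mu_2}2+\sin\frac{\mu_2}2\,Z$, and

$$
\begin{aligned}
e^{-i\mu_1/2}e^{-i\pi Z/4}e^{-i\mu_2/2}e^{i\pi Z/4}e^{-i\mu_1/2}
&=\cos\tfrac{\mu_2}2\,e^{-i\mu_1}+\sin\tfrac{\mu_2}2\,Z\\
&=\cos\tfrac\theta2-i\sin\tfrac\theta2\,(\cos\vartheta+i\sin\vartheta\,Z).
\end{aligned} \tag{18}
$$

The bracket exchanges $F=1$ and $F=e^{i\vartheta}$. The five factors therefore perform $R_X(\theta)$ exactly, with no population left on other sites. Alternating phases in conjugate variables is also the principle of frequency-bin beam splitters [16].

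To finish the gate we apply $e^{iP|x|}$, undo the rotation, and run the 17 compression pulses in reverse.

### Gate time and error

We realize the seven phase gates through Eq. (13), with $\Lambda=c^3$ and the following data.

| Gate | $\Psi(z)$ | $[x_1,x_2]$ | $h_1$ |
|---|---|---|---|
| $e^{\mp iP\lvert x\rvert}$ | $\pm Pz$ and $\mp Pz$ | $[0,2\ell]$ and $[-2\ell,0]$ | $\ell$ |
| $e^{-i\mu_i/2}$, in $p$ | $\mu_i(2\ell z)/2$ | $[-2\ell,2\ell]$ | $1/(4\ell)$ |
| $e^{\mp i\pi Z/4}$ | $\pm\frac\pi4\operatorname{erf}\big(\ell\sin\frac{\pi z}{2\ell}\big)$ | $[-8\ell^3,8\ell^3]$ | $\ell/2$ |

Every rectangle has $(x_2-x_1)/h_1\le32\ell^2\le C\ln N$. The functions $\mu_i$ are analytic and uniformly bounded for $|\operatorname{Im}\vartheta|\le\frac12$, because $\sinh\frac12<1$ and $\cosh\frac12<\sqrt2$. In the last row, $|\operatorname{erf}u|\le2|u|e^{|u|^2}$ and $\cosh^2\frac\pi4<2$ give $|\Psi|\le Ce^{2\ell^2}$. Thus $\sup|\Psi|\le Cc^2$ in all rows, and Eq. (15) is at most $C/c$ at unit distance from the endpoints.

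Every intermediate function $F$ in Eq. (18) is analytic and bounded in the same strip, so $|F_j|\le Ce^{-|j|/2}$. The part of $g_d$ farther than $\ell/2$ from its centre has norm at most $e^{-\ell^2/8}=c^{-1/8}$. We can now compare each $e^{-i\Phi}$ with the intended operation on its ideal input.

- In the first row, $\Phi=\pm P|x|+O(1/c)$ within $\ell/2$ of both centres.
- In the second row, $\Phi$ is correct to $O(1/c)$ for $|p|\le\ell$. The state (16) has norm at most $Ce^{-\ell^2/2}$ outside this range, since $F$ is bounded.
- In the third row, the error function equals $(-1)^j+O(e^{-\ell^2/2})$ within $\ell/2$ of site $j$. The sites $|j|\le\ell^2$ lie well inside the rectangle, and the others have $\sum|F_j|\le Ce^{-\ell^2/2}$.

Each comparison costs at most $Cc^{-1/8}$. Every ideal input has $\|f\|_9\le Cc^9$, so Eq. (14) adds at most $Cc^{90}N^{-1/20}\le C/c$ per gate. The rotations add $Cc^4/N$. The number of pulses does not depend on $N$, and therefore

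$$
T\le C\frac{\ln N}{N},\qquad\mathcal E\le Cc^{-1/8}\le CN^{-\eta},\qquad\eta=\tfrac1{16}\big(\tfrac23\big)^{17}. \tag{19}
$$

It remains to check the photon budget. The appendices show that all reference states obey $\|\hat n\psi_{\rm ref}\|\le CN$, and the true state stays within $CN^{-\eta}$ of them. Hence $\Pr(\hat n>BN)^{1/2}\le C/B+CN^{-\eta}$, and Eq. (2) holds for a large enough absolute constant $B$.

The same bound controls photon loss at a rate $\kappa$. The no-jump evolution, generated by $H-i\kappa\hat n/2$, is a contraction. Equation (6) therefore still applies, with the residual increased by at most $C\kappa N$. Restoring $K$, the gate fidelity is at least

$$
1-C\Big(N^{-\eta}+\frac\kappa K\ln N\Big). \tag{20}
$$

The gate thus tolerates $\kappa\ll K/\ln N$. The free Kerr gate loses about $\pi\kappa N/2K$ photons and requires $\kappa\ll K/N$.

## IV. Z gate for dCats

For $Z$ rotations the standard single-photon drive [2,3] is already fast enough. Take $\delta=0$, $\epsilon_2=N$ and real $\epsilon_1$. Up to a constant in $H$,

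$$
H|\pm\alpha\rangle=\pm2\epsilon_1\alpha|\pm\alpha\rangle+\epsilon_1(\hat a^\dagger\mp\alpha)|\pm\alpha\rangle . \tag{21}
$$

The last term has norm $|\epsilon_1|$. By Eq. (6), the choice $4\epsilon_1\alpha T=\phi$ gives $R_Z(\phi)$ with error at most $|\phi|/(4\sqrt N)$. For $|\epsilon_1|=N^{3/2}$ this takes a time $|\phi|/(4N^2)$.

Every $U\in SU(2)$ is a product $R_Z(\phi_1)R_X(\theta)R_Z(\phi_2)$ with bounded angles. By linearity the errors add up to constant factors, and the photon bound carries over. This completes the proof of Result 1.

## V. Controlled-NOT Gate for Cats

Couple two idling cats of equal size by the usual beam-splitter term $K(\hat a_c^\dagger\hat a_t+\text{h.c.})$ [2,3]. With $K=1$ and $\sigma,\tau=\pm1$, it acts on $|\sigma\alpha,\tau\alpha\rangle$ as

$$
2\sigma\tau N+\alpha\big[\tau(\hat a_c^\dagger-\sigma\alpha)+\sigma(\hat a_t^\dagger-\tau\alpha)\big]. \tag{22}
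$$

The second term gives a residual $\sqrt{2N}$. A time $\pi/(8N)$ therefore produces $e^{-i\pi Z_cZ_t/4}$ with error $O(N^{-1/2})$.

Adding $R_Z(-\pi/2)$ on both qubits gives a controlled-$Z$ gate, and two Hadamard gates on the target turn it into a CNOT. By Result 1, the CNOT also takes time $O(\ln N/KN)$ and has error $O(N^{-\eta})$. Unlike the CNOT of Refs. [8,17], this one does not preserve the noise bias.

## VI. Conclusion

With drives and photon number of the same order as in the idling qubit, the minimal time of a superposing gate on a Kerr-cat qubit is $\Theta(\ln N/KN)$. Up to a logarithm, the speed of a universal gate set is therefore set by the protecting gap $4KN$. The acceptable loss rate for these gates rises from $K/N$ to $K/\ln N$.

These statements hold within the rotating-wave model (1) with exact controls. The exponent we prove is very small, $\eta\approx6\times10^{-5}$, because we use crude polynomial estimates throughout. The best exponent, the leading constant in the gate time, and the cat size at which such pulses first outperform existing gates remain open.

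## Appendix A: Error of the compression pulse

Write $\zeta=x-w$ and $\Omega=\zeta^2+p^2$. Then

$$
\tfrac14(x^2+p^2-w^2)^2=w^2\zeta^2+\tfrac w2\{\zeta,\Omega\}+\tfrac14\Omega^2 .
$$

The Gaussian (9) has widths

$$
\Delta x^2=\frac{w^2}{2\operatorname{Re}A},\qquad\Delta p^2=\frac{|A|^2}{2w^2\operatorname{Re}A}.
$$

The operators $\zeta$ and $p$ are combinations of the ladder operators of this Gaussian, with coefficients of modulus $\Delta x$ and $\Delta p$. In stages 1 and 3, the residual is therefore at most

$$
C\big[w\,\Delta x(\Delta x^2+\Delta p^2)+\Delta x^4+\Delta p^4\big]. \tag{A1}
$$

In stage 2 the reference evolution omits the lens, which adds $Cw^2\Delta x^2$. Since $d^2\le2N$, we have $\Gamma_1\le d^2$ and $d^2\le D^2\le2d^2$.

*Stage 1.* Here $\operatorname{Re}A=d^2$ and $|A|\le\sqrt2d^2$, so $\Delta x\le w/d$ and $\Delta p\le d/w$. As $r\le w\le d$, the residual is at most $Cd^{4/3}$.

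*Stage 2.* Here $\operatorname{Re}(1/A)=D^{-2}$ throughout, so $\Delta p\le d/r$. The point $1/A$ moves along a segment, and its modulus is largest at an endpoint. Hence $\operatorname{Re}A=D^{-2}|1/A|^{-2}\ge r^2$ and $\Delta x\le1$. The residual is again at most $Cd^{4/3}$.

*Stage 3.* Here $\operatorname{Re}A=r^2$ and $|A|\le rD$, so $\Delta x\le w/r$ and $\Delta p\le d/w$. The residual is at most $C(w^4/r^3+d^{4/3})$. Moreover $\int w^4dt=\Gamma_2/2\le rd$.

Throughout the pulse, $1\le w^2\le CN$ and $|\nu|\le2N$. The drive bounds therefore hold, and the duration is $O(\ln N/N)$. Equation (6) bounds the error by

$$
C\Big(\frac d{r^2}+d^{4/3}\frac{\ln N}N\Big)\le Cd^{-1/3},
$$

where we used $d^{5/3}\le(2N)^{5/6}$. Finally, $\|\hat n\psi_{\rm ref}\|\le C(w^2+\Delta x^2+\Delta p^2)\le CN$.

## Appendix B: Derivation of the phase gates

### 1. Displaced frames

Let $\mathcal D$ be the displacement operator, and let $\xi(t)$ satisfy $|\xi|\le C\sqrt N$ and $|\dot\xi|\le CN^{3/2}$. The state $\mathcal D(\xi)^\dagger\psi$ evolves under

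$$
H_\xi=-\hat a^{\dagger2}\hat a^2-2(\xi\hat a^{\dagger2}\hat a+\text{h.c.})+Q, \tag{B1}
$$

where $Q$ has degree at most two. The change of frame contributes quadratic coefficients $O(N)$ and linear coefficients $O(N^{3/2})$. Any $Q$ with coefficients of these sizes is therefore available within the drive bounds. This use of the displaced frame follows Refs. [11,12].

Put $M=\lceil N\rceil$, $s=N^{1/20}$, $(Sf)(x)=s^{-1/2}f(x/s)$ and $G=\mathcal D(\sqrt M)e^{-i\pi\hat n/2}$. To implement $GS$, apply in turn:

- $Q=N(xp+px)/2$ for a time $(\ln s)/N$;
- $Q=N\hat n$ for a time $\pi/(2N)$;
- $Q=0$, while $\xi$ ramps from $0$ to $\sqrt M$ in a time $1/N$.

On a state $F$, the first two terms of Eq. (B1) give a residual of at most $C\sqrt N\|F\|_4$. The total error is thus at most

$$
CN^{-1/2}s^4\ln N\,\|f\|_4\le CN^{-1/20}\|f\|_4 . \tag{B2}
$$

The inverse of $GS$ is implemented in the same way.

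### 2. Coordinates on the ring

Embed Fock space in $L^2(-\pi,\pi)$ by the isometry $\iota:|M+j\rangle\mapsto e^{ij\varphi}/\sqrt{2\pi}$. With $k=-i\partial_\varphi$, the ladder operators extend to

$$
b=e^{-i\varphi}\sqrt{(M+k)_+},\qquad b^\dagger=e^{i\varphi}\sqrt{(M+k+1)_+},
$$

where $(y)_+=\max(y,0)$. These preserve the physical sector $k\ge-M$ and vanish on its complement. For every real $j$,

$$
\Big|\sqrt{(M+j)_+}-\sqrt M\Big|\le\frac{|j|}{\sqrt M},\qquad\Big|\sqrt{(M+j)_+}-\sqrt M-\frac j{2\sqrt M}\Big|\le\frac{j^2}{2M^{3/2}}. \tag{B3}
$$

For $z$ with $h=\operatorname{Im}z>0$, define a unitary map from the line to the ring by

$$
(V_zf)(\varphi)=\sqrt{\partial_\varphi x}\;f(x),\qquad x=\operatorname{Re}z+h\tan\frac\varphi2 .
$$

It takes Schwartz functions to smooth periodic functions. Direct substitution gives

$$
V_z^\dagger kV_z=\frac h2p+\frac{(x-\operatorname{Re}z)\,p\,(x-\operatorname{Re}z)}{2h},\qquad V_z^\dagger\frac{1+e^{-i\varphi}}2V_z=\frac{ih}{z-x}. \tag{B4}
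$$

If $z$ moves, then $\partial_tx=-v\,\partial_\varphi x$ at fixed $\varphi$, where $v=-\operatorname{Re}[\dot z^*(1+e^{i\varphi})]/h$. Consequently

$$
i\partial_tV_z=\tfrac12\{v,k\}V_z . \tag{B5}
$$

### 3. Entering and leaving the ring

Let $h_*=\sqrt{8M}$, $V=V_{ih_*}$ and $W=\iota G$. We show that, for some number $y$ of unit modulus,

$$
\|VF-yWF\|\le CM^{-1/2}\|F\|_9 . \tag{B6}
$$

By construction, $W^\dagger b=(\sqrt M-i\hat a)W^\dagger$ and $W^\dagger b^\dagger=(\sqrt M+i\hat a^\dagger)W^\dagger$. For $V$, Eq. (B4) gives

$$
V^\dagger kV=\sqrt{2M}\,p+\frac{xpx}{2h_*},\qquad V^\dagger e^{\mp i\varphi}V=1\mp\frac{2ix}{h_*}+O(x^2/M).
$$

Inserting these expressions in the second bound of Eq. (B3) yields

$$
\|bVF-V(\sqrt M-i\hat a)F\|+\|b^\dagger VF-V(\sqrt M+i\hat a^\dagger)F\|\le CM^{-1/2}\|F\|_6 .
$$

The contraction $Y=W^\dagger V$ therefore satisfies

$$
\|[\hat a,Y]F\|+\|[\hat a^\dagger,Y]F\|\le CM^{-1/2}\|F\|_6 .
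$$

Set $y=\langle0|Y|0\rangle$. Then $\|(Y-y)|0\rangle\|\le\|\hat aY|0\rangle\|\le CM^{-1/2}$. For a coherent state $|\lambda\rangle$, differentiate $\mathcal D((1-t)\lambda)\,Y\,\mathcal D(t\lambda)|0\rangle$ and integrate over $0\le t\le1$. The commutator bound gives

$$
\|(Y-y)|\lambda\rangle\|\le CM^{-1/2}(1+|\lambda|)^7 .
$$

Now expand $F=\pi^{-1}\int\langle\lambda|F\rangle\,|\lambda\rangle\,d^2\lambda$. The Cauchy–Schwarz inequality, with $\int(1+|\lambda|)^{-4}d^2\lambda<\infty$, gives $\|(Y-y)F\|\le CM^{-1/2}\|F\|_9$.

The part of $VF$ outside the physical sector has norm at most $\|kVF\|/M\le CM^{-1/2}\|F\|_3$. This proves the inequality (B6). Taking $F=|0\rangle$ shows that $|y|=1+O(M^{-1/2})$, so $y$ may be normalized.

We apply Eq. (B6) to $F=Sf$. Note that $VS=V_{ih_0}$, where $h_0=h_*/s$ is of order $N^{9/20}$, and that $\|Sf\|_9\le Cs^9\|f\|_9$. Together with Eq. (B2), this shows that the pulse $GS$ maps $f$ to $V_{ih_0}f$, up to a fixed phase, with error at most

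$$
CN^{-1/20}\|f\|_9 . \tag{B7}
$$

The inverse pulse has the same error.

### 4. Writing the phase

Move $z(t)$ from $ih_0$ to the start of $\mathcal C$, along $\mathcal C$, and back to $ih_0$. Use vertical segments for the connections, joined by horizontal ones at height $\Lambda$. A second rectangle is visited in the same way. The path has a bounded number of segments and total length $\int|dz|/h=O(\ln N)$.

Traverse the path with $|\dot z/h|\le N$, stopping at each corner, and with $|\frac d{dt}(\dot z/h)|\le N^2$. This takes a time $O(\ln N/N)$. Choose

$$
\xi=\frac{\dot z^*}{4\sqrt M\,h},\qquad u=-\frac{\Psi(z)\,\dot z}{\pi h}\ \text{ on }\mathcal C,\qquad u=0\ \text{ elsewhere}.
$$

The frame displacement $\xi$ vanishes at both ends, and $|u|\le\Lambda N$. Select $Q$ in Eq. (B1) so that, up to a constant,

$$
H_\xi=-k^2-\frac{\operatorname{Re}\dot z}hk-2\big[\xi b^\dagger(k+\tfrac12)+\text{h.c.}\big]+\frac{ub+u^*b^\dagger}{4\sqrt M}+\frac{\operatorname{Re}u}2 . \tag{B8}
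$$

All coefficients have the sizes allowed in Appendix B.1.

Drop $-k^2$ and replace $b$ by $\sqrt Me^{-i\varphi}$. Since $e^{i\varphi}(k+\frac12)=\frac12\{e^{i\varphi},k\}$, the result is

$$
H_0=\tfrac12\{v,k\}+\operatorname{Re}\Big[u\,\frac{1+e^{-i\varphi}}2\Big].
$$

The first bound of Eq. (B3) gives $\|(H_\xi-H_0)F\|\le C\Lambda\|(k^2+1)F\|$. By Eqs. (B4) and (B5), an exact solution for $H_0$ is

$$
\psi_{\rm ref}=V_{z(t)}e^{-i\Phi_t(x)}f,\qquad\Phi_t(x)=\int_0^t\operatorname{Re}\frac{iuh}{z-x}\,dt' .
$$

At the final time, $\Phi_t$ equals the function $\Phi$ of Eq. (13).

Along the path $h\ge\Lambda^{-1}$. For $1\le j\le9$, this gives $|\partial_x^j\Phi_t|\le C\Lambda^{j+1}\ln N\le C\Lambda^{3j}$. Hence

$$
\|e^{-i\Phi_t}f\|_m\le C\Lambda^{3m}\|f\|_m\qquad(m\le9). \tag{B9}
$$

By Eq. (B4), $V_z^\dagger kV_z$ is a cubic polynomial in $x$ and $p$, with coefficients at most $C(h_0+\Lambda^3)\le CN^{9/20}$. The residual is therefore at most $C\Lambda^{19}N^{9/10}\|f\|_6$, and its time integral is at most $C\Lambda^{20}N^{-1/10}\|f\|_6$.

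Leaving the ring costs $C\Lambda^{27}N^{-1/20}\|f\|_9$, by Eqs. (B7) and (B9). Adding the three errors for entering, writing and leaving proves Eq. (14).

Finally, the physical photon number in a displaced frame is $(b^\dagger+\xi^*)(b+\xi)$. On the reference states, its norm is at most $C(N+s^2\Lambda^6\|f\|_2)$ during the Gaussian pulses and $C(N+N^{9/20}\Lambda^9\|f\|_3)$ on the ring. Both are $O(N)$ for the states used in Sec. III.

## Appendix C: Lower bound on the X-gate time

A wave packet follows its classical trajectory for a logarithmically long Ehrenfest time [18]. We prove a version of this principle that is uniform over the controls. It uses only the bounds on $\epsilon_2$ and on the photon number.

Start from $|\alpha\rangle$, and let $\gamma(t)$ solve

$$
i\dot\gamma=\delta\gamma-2|\gamma|^2\gamma+2\epsilon_2\gamma^*+\epsilon_1,\qquad\gamma(0)=\alpha .
$$

Put $b=\hat a-\gamma$ and $m=b^\dagger b$. In the frame displaced by $\gamma$ the linear terms cancel. The part of the Hamiltonian that does not commute with $m$ is

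$$
(\epsilon_2-\gamma^2)b^{\dagger2}-2\gamma b^{\dagger2}b+\text{h.c.}
$$

Consider the bounded observable $L(m)=1+\min(m,N)$, whose initial expectation is $1$. Only transitions out of levels $j<N$ contribute to its commutators with $b^{\dagger2}$ and $b^{\dagger2}b$. For these levels,

$$
\langle j+2|b^{\dagger2}|j\rangle\le\sqrt2\,L(j),\qquad\langle j+1|b^{\dagger2}b|j\rangle\le\sqrt N\,L(j).
$$

The function $L$ is nondecreasing and changes by at most $2$ and $1$ in the respective transitions. The Cauchy–Schwarz inequality then gives

$$
\frac{d\langle L\rangle}{dt}\le\big[6(|\epsilon_2|+|\gamma|^2)+4|\gamma|\sqrt N\big]\langle L\rangle . \tag{C1}
$$

Suppose that $\langle L\rangle\le N/100$, and let $\psi'$ be the component of the state with $m<N$. Then $\|\psi-\psi'\|\le1/10$ and $\|b\psi'\|\le\sqrt N/10$. Let $\Pi$ project onto $\hat n\le BN$. The budget gives $\|\Pi\psi'\|\ge1/\sqrt2-1/10>0.6$. Applying $\Pi$ to $\gamma\psi'=\hat a\psi'-b\psi'$ yields

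$$
0.6\,|\gamma|\le\sqrt{BN+1}+\sqrt N/10 ,
$$

so $|\gamma|\le3\sqrt{BN}$. By Eq. (C1), $\langle L\rangle\le e^{72BNt}$ until $\langle L\rangle$ first exceeds $N/100$.

At time $T$, Eq. (3) implies that the state has overlap at least $q$ with each of $|\pm\alpha\rangle$. One of the points $\pm\alpha$ is at distance at least $\sqrt N$ from $\gamma(T)$. In that coherent state, $m$ is Poisson distributed with mean at least $N$, so $\Pr(m<N/2)\le4/N$ by Chebyshev's inequality. In the evolved state, $\Pr(m\ge N/2)\le2\langle L\rangle/N$. Splitting the overlap at $m=N/2$ gives

$$
q\le\frac2{\sqrt N}+\sqrt{\frac{2\langle L\rangle}N}\le4\sqrt{\frac{\langle L\rangle}N}.
$$

Thus $\langle L\rangle\ge q^2N/16$ at time $T$.

If $q^2N/100\le1$, Eq. (5) is trivial. Otherwise $\langle L\rangle$ must cross $q^2N/100\le N/100$ before time $T$. This requires $72BNT\ge\ln(q^2N/100)$, which is Result 2.
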